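\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rema}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof that the homotopy weak parity is maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nikonov's theorem that the homotopy weak parity is the maximal nontrivial weak parity of a knot, or a flat knot, on a closed oriented surface. Instead of transforming diagrams, we steer two or three tangent vectors of the knot by an ambient isotopy. The same argument describes the weak parities of based diagrams by subgroups of the fundamental group.
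\end{abstract}

\section*{Introduction}

Parity, which goes back to V.\,O.~Manturov~\cite{M1}, divides the crossings of knot diagrams into even and odd ones in a way that Reidemeister moves respect. One of its uses is the functorial map that makes every odd crossing virtual. This map is well defined on knots under milder axioms, those of a \emph{weak parity}~\cite{M1,M2,N}.

I.\,M.~Nikonov~\cite[Theorem 3]{N} found the largest nontrivial weak parity of a knot on a fixed surface: a crossing is even for all nontrivial weak parities exactly when its half is homotopic to a power of the knot. His proof first treats curls, then alternating bigons and triangles, crossed bigons and monogons, and arbitrary polygons. It then contracts a half of the knot, growing a tendril at each forbidden crossing change, and ends with an induction on the exponent.

Later Nikonov showed that the sign and the homotopy type of a crossing determine it up to moves that it survives. This was done combinatorially in~\cite{Ntribe,Nind}, and again in~\cite{Ntop} through the topology of spaces of \emph{probes}, that is, of arcs in the thickened surface. Thus the statement of our Lemma~\ref{lem:key} is due to him. The idea of correcting an isotopy by isotopy extension, so that a chosen object stays vertical, also appears in~\cite[Section 2.2]{Ntop}. We prove the lemma from scratch and use none of these results.

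Our simplification is to follow nothing but the tangent vectors of the knot at two or three points. In dimension at least three, finitely many points move independently of each other, even in two-parameter families (compare~\cite{B}), and an ambient isotopy pushes the rest of the knot out of their way (compare~\cite{P}). With two points, this joins any two crossings of the same type and sign. With three points, it produces third Reidemeister moves with prescribed types and signs, and the axiom for that move then says that the even types form a group. No auxiliary diagrams, arcs or induction are needed, and flat knots are covered by the same argument.

The first section contains the definitions and recalls Reidemeister's theorem in the form we use. The second section proves maximality. It closes with the consequence for classical knots and the classification of weak parities of based diagrams~\cite[Theorem 4]{N}.

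\section{Diagrams and weak parities}

\subsection{Knots and their diagrams}

Let $S$ be a connected closed oriented surface. All maps are smooth. A \emph{knot} on $S$ is an embedding $k\colon\R/\Z\to M$, where $M=S\times\R$. Its projection to $S$ is denoted by $c$; likewise $c_t$ is the projection of $k_t$. The knot is \emph{generic} if $c$ is an immersion whose only multiple points are transverse double points. A generic knot has a diagram on $S$.

\emph{Flat knots}, that is, free homotopy classes of closed curves on $S$, are treated at the same time by taking $M=S\times\R^2$. Indeed, any curve $c$ is the projection of the embedding $s\mapsto(c(s),\cos2\pi s,\sin2\pi s)$, and this formula turns homotopies into isotopies. In the flat case all conditions on heights, such as ``above'', are to be ignored.

Fix a knot type or a flat knot type $\mathcal K$. Its \emph{diagram category} $\mathfrak K$ has the diagrams of $\mathcal K$ as objects. The morphisms are generated by isotopies of diagrams and Reidemeister moves. In both cases the objects are the diagrams of the generic knots isotopic in $M$ to one generic knot $k_*$.

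\begin{definition}
A \emph{crossing} of a knot $k$, generic or not, is a pair of real numbers $(a,b)$ with $a<b<a+1$ such that $c(a)=c(b)$, the vectors $\dot c(a),\dot c(b)$ are independent, and $k(a)$ is above $k(b)$. Its \emph{sign} is the orientation of the basis $\dot c(a),\dot c(b)$. A crossing \emph{persists} along an isotopy $k_t$ if it extends to a continuous family of crossings $(a_t,b_t)$ of $k_t$, $0\le t\le1$.
\end{definition}

For a generic knot these pairs represent the crossings of the diagram.

Besides ordinary general position we use only \emph{Reidemeister's theorem} in its transversality form. It says that an isotopy between generic knots can be $C^1$-approximated, with its ends fixed, by an isotopy that is generic at all but finitely many moments. At each of these moments the projection has one cusp, simple tangency or triple point, and the diagram undergoes a first, second or third Reidemeister move respectively. See~\cite{Q} for knots and~\cite[Section 2]{CL} for curves on surfaces.

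\subsection{Weak parities}

\begin{definition}[\cite{N}]
A \emph{weak parity} $\psi$ on $\mathfrak K$ labels every crossing of every diagram by $0$ (\emph{even}) or $1$ (\emph{odd}), subject to the following conditions.
\begin{itemize}
\item[($\Psi0$)] A crossing that survives an isotopy or a move keeps its label. All crossings survive a third move.
\item[($\Psi2$)] The two crossings of a second move have equal labels.
\item[($\Psi3$)] If two crossings of a third move are even, so is the remaining one.
\end{itemize}
It is \emph{nontrivial} if some crossing of some diagram is even. A nontrivial weak parity is \emph{maximal} if every nontrivial weak parity is pointwise less than or equal to it.
\end{definition}

\begin{prop}\label{prop:persist}
A crossing that persists along an isotopy between generic knots has the same parity at both ends.
\end{prop}

\begin{proof}
The pair $(a_t,b_t)$ is a nondegenerate solution of $c_t(a)=c_t(b)$ for all $t\in[0,1]$. By the implicit function theorem the crossing still persists, with the same ends, along a close approximation given by Reidemeister's theorem. A crossing is created or destroyed only by degenerating into a cusp or a tangency. So ours survives every move, and ($\Psi0$) applies.
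\end{proof}

\subsection{Types of crossings}

Put $z=c_*(0)$, $\pi=\pi_1(S,z)$ and $\kappa=[c_*]\in\pi$. Choose a point $\tilde z$ over $z$ in the universal cover $\widetilde S$, so that $\pi$ acts on $\widetilde S$ by deck transformations. Let $\tilde c_*\colon\R\to\widetilde S$ be the lift of $c_*$ with $\tilde c_*(0)=\tilde z$.

\begin{definition}
A \emph{lifted knot} is a pair $(k,\tilde c)$ obtained from $(k_*,\tilde c_*)$ by an isotopy, the lift following continuously. The \emph{type} of a crossing $(a,b)$ of a lifted knot is the element $g\in\pi$ such that
\[
\tilde c(b)=g\,\tilde c(a).
\]
\end{definition}

Every diagram in $\mathfrak K$ comes from a lifted knot, and any two lifted knots are joined by an isotopy of lifted knots. By continuity, all of them satisfy $\tilde c(s+1)=\kappa\,\tilde c(s)$.

\section{The maximal weak parity on a fixed surface}

Let $H\subset\pi$ be a subgroup containing $\kappa$. Label the crossings of generic lifted knots by the rule
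\[
\psi^H(a,b)=0\quad\Longleftrightarrow\quad\text{the type of $(a,b)$ lies in $H$}.
\]
Since $\kappa\in H$, the curve $\tilde c$ descends to a closed curve $\bar c$ in the covering space $H\backslash\widetilde S$ of $S$. The rule says that $\bar c(a)=\bar c(b)$, so it does not depend on the pair that represents a crossing of the diagram. This description by a covering is taken from~\cite{N}.

\begin{example}[Homotopy weak parity~\cite{N}]
Put $\psi^{hom}(a,b)=0$ if the half $c|_{[a,b]}$ is homotopic, as a loop at $c(a)$, to a power of the whole curve $c|_{[a,a+1]}$. This means that $\tilde c(b)=\tilde c(a+l)=\kappa^l\tilde c(a)$ for some $l\in\Z$. Hence $\psi^{hom}=\psi^{\langle\kappa\rangle}$, whichever lift is used.
\end{example}

\begin{prop}\label{prop:H}
If the lift follows the moves, $\psi^H$ satisfies $(\Psi0)$, $(\Psi2)$ and $(\Psi3)$, and the crossing of a first move is even. In particular, $\psi^{hom}$ is a nontrivial weak parity on $\mathfrak K$.
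\end{prop}

\begin{proof}
The type of a surviving crossing is constant by continuity, which gives ($\Psi0$). A move takes place in a disc. Each strand in the disc is lifted by $\bar c$ to one sheet over the disc, and a crossing there is even exactly when its two strands lie on the same sheet. A first move involves a single strand. Both crossings of a second move involve the same two strands. In a third move, if two of the three pairs of strands share a sheet, then all three strands do.
\end{proof}

\begin{theorem}\label{th:main}
For every knot or flat knot on $S$, the homotopy weak parity is the maximal nontrivial weak parity.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:key}
Suppose that two crossings of generic lifted knots have the same type and the same sign. Then some isotopy of lifted knots takes one to the other, the crossing persisting throughout. Consequently, every weak parity gives them the same label.
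\end{lemma}

We first explain how to steer tangent vectors. Fix real numbers $a_1,\dots,a_n$ that are distinct modulo $1$, and put
\[
J(k)=\bigl(\dot k(a_1),\dots,\dot k(a_n)\bigr)\in(TM)^n .
\]
This point lies in the open set $C\subset(TM)^n$ of tuples of nonzero vectors attached at distinct points of $M$. Homotopies of paths will always keep the ends fixed.

\begin{lemma}\label{lem:steer}
\textup{(a)} Any path in $(TM)^n$ from $J(k)$ to a point of $C$ is homotopic to $J(k_t)$ for some isotopy $k_t$ starting at $k$.

\textup{(b)} Let $k_t$ be an isotopy, and let $\delta$ be a path in $C$ that is homotopic to $J(k_t)$ in $(TM)^n$. Then $k_t$ can be deformed, with its ends fixed, to an isotopy $k'_t$ with $J(k'_t)=\delta(t)$.
\end{lemma}

\begin{proof}
The complement of $C$ is a finite union of submanifolds of codimension $\dim M\ge3$. By general position we may assume that the path in (a) and the homotopy in (b) lie in $C$.

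In case (b), write the homotopy as vectors $v_i(t,u)$ attached at points $x_i(t,u)$, with $u=0$ corresponding to $J(k_t)$ and $u=1$ to $\delta$. We carry out the usual isotopy extension. Choose compactly supported vector fields $X_{t,u}$ on $M$, smooth in $(t,u)$, such that in local coordinates
\[
X(x_i)=\partial_u x_i,\qquad DX(x_i)\,v_i=\partial_u v_i\qquad(i=1,\dots,n).
\]
Locally in $(t,u)$ one can take
\[
X(x)=\sum_i\rho_i(x)\Bigl(\partial_u x_i+\frac{\langle x-x_i,v_i\rangle}{|v_i|^2}\,\partial_u v_i\Bigr),
\]
where the cutoff functions $\rho_i$ have disjoint supports and $\rho_i=1$ near $x_i$. The conditions are affine in $X$ and independent of coordinates, so a partition of unity in $(t,u)$ glues these local solutions. Note that $X_{t,u}=0$ for $t=0,1$.

Let $\Phi_{t,u}$ be the flow of $X_{t,u}$ in the variable $u$, with $\Phi_{t,0}=\id$. The conditions on $X$ give $d\Phi_{t,u}\,v_i(t,0)=v_i(t,u)$. Also $\Phi_{0,u}=\Phi_{1,u}=\id$. Hence $\Phi_{t,u}\circ k_t$ is the required deformation.

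For (a), apply the same construction to the given path, with no parameter $t$, and take the isotopy $\Phi_u\circ k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $k_0,k_1$ be the two lifted knots and let $g$ be the common type. A change of parameter by an increasing diffeomorphism of $\R$ commuting with $s\mapsto s+1$ is achieved by an isotopy, and it preserves the diagram, the types and the signs. So we may assume that both crossings are given by the same pair $(a,b)$. Put $J(k)=(\dot k(a),\dot k(b))$.

Take any isotopy of lifted knots $k_t$ from $k_0$ to $k_1$. The paths $g\,\tilde c_t(a)$ and $\tilde c_t(b)$ in the simply connected space $\widetilde S$ have the same ends. Therefore the paths $\alpha(t)=c_t(a)$ and $\beta(t)=c_t(b)$ are homotopic in $S$.

Let $V\subset C$ consist of the pairs of vectors that form a crossing of the given sign. That is, they are attached over the same point of $S$, the first above the second, and they project to a basis of that sign. The map $V\to S$ is a bundle with connected fibre. Hence $\alpha$ lifts to a path $\delta$ in $V$ from $J(k_0)$ to $J(k_1)$.

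The projection $(TM)^2\to S\times S$ is a homotopy equivalence. It sends $J(k_t)$ to $(\alpha,\beta)$ and $\delta$ to $(\alpha,\alpha)$, so $J(k_t)$ and $\delta$ are homotopic. Lemma~\ref{lem:steer}(b) gives an isotopy $k'_t$ from $k_0$ to $k_1$ with $J(k'_t)\in V$ for all $t$. The crossing $(a,b)$ persists along it. The last assertion follows from Proposition~\ref{prop:persist}.
\end{proof}

\begin{lemma}\label{lem:triple}
Consider a triple $(g,h,hg)$ with $g,h\in\pi$, or the triple $(1,1,\kappa)$. For any choice of three signs, some generic lifted knot admits a third Reidemeister move whose crossings have these types and these signs.
\end{lemma}

\begin{proof}
Fix $0<a_1<a_2<a_3<1$ and a point $\tilde x\in\widetilde S$ over $x\in S$. Choose vectors $v_1,v_2,v_3$ attached at three distinct points of $M$ over $x$, with pairwise independent projections $w_1,w_2,w_3\in T_xS$. We may prescribe the order of the heights. We may also prescribe the orientations of all three bases $(w_i,w_j)$, $i<j$: once $w_1,w_2$ are chosen, the four sectors between their lines give all four possibilities for $w_3$.

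Join each $\dot k_*(a_i)$ to $v_i$ by a path in $TM$. Choose these paths so that their projections to $S$, lifted from the points $\tilde c_*(a_i)$, end at $\tilde x$, $g\tilde x$, $hg\tilde x$ respectively. Lemma~\ref{lem:steer}(a) gives a lifted knot with $\dot k(a_i)=v_i$ and
\[
\tilde c(a_1)=\tilde x,\qquad\tilde c(a_2)=g\tilde x,\qquad\tilde c(a_3)=hg\tilde x.
\]
If the heights decrease in the order $a_1,a_2,a_3$, then $(a_1,a_2)$, $(a_2,a_3)$, $(a_1,a_3)$ are crossings of types $g,h,hg$. If $g=h=1$ and the heights decrease in the order $a_1,a_3,a_2$, then $(a_1,a_2)$, $(a_1,a_3)$, $(a_3,a_2+1)$ are crossings of types $1,1,\kappa$.

Perturb the knot away from the $a_i$ so that this triple point is its only nongeneric feature. Shifting one of the three branches slightly to one side or the other gives two generic knots that differ by the required third move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
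Let $\psi$ be a nontrivial weak parity. Let $H\subset\pi$ be the set of types of the even crossings of all generic lifted knots; it is nonempty. We claim:
\begin{itemize}
\item[$(*)$] if two entries of a triple from Lemma~\ref{lem:triple} lie in $H$, then the remaining entry lies in $H$, and \emph{every} crossing of that type is even.
\end{itemize}
Indeed, choose even crossings of the two given types. Realize the triple by a third move, using their signs for these two entries and either sign for the remaining one. Two crossings of the move are even by Lemma~\ref{lem:key}, so the remaining one is even by ($\Psi3$). By Lemma~\ref{lem:key} again, so is every crossing of its type and sign. As that sign was arbitrary, $(*)$ follows.

Now apply $(*)$ with $g,h\in H$. The triple $(g,1,g)$ gives $1\in H$. The triples $(g,g^{-1},1)$ and $(g,h,hg)$ show that $H$ is a subgroup. The triple $(1,1,\kappa)$ gives $\kappa\in H$. Finally, the triple $(1,g,g)$ shows that every crossing of type $g\in H$ is even. Thus
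\[
\psi=\psi^H,\qquad H\supset\langle\kappa\rangle,
\]
and so $\psi\le\psi^{\langle\kappa\rangle}=\psi^{hom}$. By Proposition~\ref{prop:H}, $\psi^{hom}$ is itself a nontrivial weak parity.
\end{proof}

Taking $S$ to be the sphere, we recover the following result of~\cite{N}.

\begin{corollary}
A weak parity of a classical knot is identically $0$ or identically $1$.
\end{corollary}

\begin{rema}
The proof that $\psi=\psi^H$ did not use ($\Psi2$). So, for a knot on a fixed surface, this axiom follows from the other two. The evenness of curls for a nontrivial weak parity~\cite[Theorem 1]{N} is likewise a consequence of the proof, by Proposition~\ref{prop:H}.
\end{rema}

We finish with based diagrams. Let $\mathfrak K_z$ be the category of diagrams obtained from that of $k_*$ by isotopies and moves during which $c(0)$ stays at $z$. The point $z$ is not a crossing of an object, but, as in~\cite{N}, a crossing may slide through $z$, keeping its label. Such a diagram has a preferred lift, the one with $\tilde c(0)=\tilde z$. We call a lifted knot with this property \emph{based}.

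\begin{theorem}\label{th:based}
The map $H\mapsto\psi^H$ is a bijection from the subgroups of $\pi_1(S,z)$ containing $\kappa$ to the nontrivial weak parities on $\mathfrak K_z$. A crossing passed at times $0<a<b<1$ is even for $\psi^H$ if and only if the class of the loop $c|_{[0,b]}\cdot(c|_{[0,a]})^{-1}$ lies in $H$.
\end{theorem}

\begin{proof}
Let $k_t$ be an isotopy of lifted knots with based ends. The loop $c_t(0)$ lifts to a closed path, so it is contractible. Extend a contraction as in the proof of Lemma~\ref{lem:steer}, now for one point of $S$ and no vector. This gives diffeomorphisms $\phi_t$ of $S$ with $\phi_0=\phi_1=\id$ and $\phi_t(c_t(0))=z$. The isotopy $(\phi_t\times\id)\circ k_t$ has the same ends and the same persistent crossings as $k_t$, and it keeps $c(0)$ at $z$. By general position we may assume that its moves take place away from $z$.

Hence every based generic lifted knot with no crossing at $z$ gives an object of $\mathfrak K_z$, and Lemma~\ref{lem:key} holds in $\mathfrak K_z$. So does Lemma~\ref{lem:triple}: finish its construction by an isotopy of $S$ that brings $\tilde c(0)$ to $\tilde z$.

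The proof of Theorem~\ref{th:main} now shows that every nontrivial weak parity on $\mathfrak K_z$ equals some $\psi^H$. Conversely, each $\psi^H$ is a nontrivial weak parity by Proposition~\ref{prop:H}. It determines $H$, because every element of $\pi$ occurs as a type by Lemma~\ref{lem:triple}. Finally, the loop in the statement represents the element $g$ with $\tilde c(b)=g\,\tilde c(a)$, and $g\in H$ exactly when $\bar c(a)=\bar c(b)$.
\end{proof}

\end{document}
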